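# Reachability in VASS of SCC Dimension Three is NExpTime-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** The SCC dimension of a vector addition system with states (VASS) is the largest dimension of the space spanned by the cycle effects of one strongly connected component. It puts no bound on the number of counters. Czerwiński, Guttenberg, Orlikowski, Sinclair-Banks and Zheng proved that reachability is Tower-hard in SCC dimension 4, and conjectured that it is in PSpace and in ExpSpace in SCC dimensions 2 and 3. We determine the complexity in all three cases. Reachability is PSpace-complete in SCC dimension 2, NExpTime-complete in SCC dimension 3, and Tower-complete in SCC dimension 4. This proves the conjecture in a stronger form. The previous bounds in SCC dimension 3 were PSpace-hardness and membership in Tower.

## 1 Introduction

Reachability in VASS is Ackermann-complete, so much recent work asks which parameters make it easier. For the number of counters, the problem is PSpace-complete with two counters [2] and, by very recent results, with three [4, 18].

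The general algorithm does not depend on the number of counters in an essential way. Its level in the fast-growing hierarchy is governed by the *SCC dimension* $g_{\rm scc}$: reachability is in $\mathsf F_g$ when $g_{\rm scc}=g\ge3$ [13, 15], as observed in [5, 7]. The classes with small $g_{\rm scc}$ are large. They contain every sequential composition of VASS with $g_{\rm scc}$ counters, where each component picks its counters from an unbounded common supply.

Czerwiński, Guttenberg, Orlikowski, Sinclair-Banks and Zheng [7] studied this parameter and pointed out that no tight bounds were known for its small values. They proved Tower-hardness for $g_{\rm scc}=4$, and conjectured membership in PSpace for $g_{\rm scc}=2$ and in ExpSpace for $g_{\rm scc}=3$. The PSpace bound was known when the cycles of *all* components lie in one plane [19].

#### Our Contributions

**Theorem 1.** *With the number of counters part of the input and numbers in binary, VASS reachability is*

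1. *PSpace-complete in SCC dimension 2;*
2. *NExpTime-complete in SCC dimension 3, and hard already in unary;*
3. *Tower-complete in SCC dimension 4.*

The lower bounds in items 1 and 3 are from [2] and [7]. We prove the other four bounds. Item 2 shows that SCC dimension 3 is harder than three counters, unless PSpace = NExpTime.

The main obstacle is the following. Decomposing a three-dimensional component produces a long sequence of planar components. Its linear system has solutions exponential in the length of the sequence, and repeating this for each component gives a tower. We show that a run through such a sequence can be taken to be a few zigzags in a polygon, each described by one parameter. This gives doubly exponential runs, for which we then find exponential certificates. For the lower bound, two exponentiation gadgets check each other's digits in base $5/2$.

We build on several earlier ideas.

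- Section 3 follows the flattening proofs of [2, 13, 16], with a projection like that of [5].
- The shape of runs with two counters was analysed in [6], and descriptions that are valid only up to a threshold appear in [8].
- Section 5 uses the KLM decomposition in the form of [15].
- Section 6 uses the exchange argument of [10] and a cycle-merging argument known for the Heisenberg group [3].
- The gadgets of Section 7 adapt those of [9, 14].

#### Paper Organisation

Section 2 collects definitions and cited tools. Section 3 treats SCC dimension 2, and Section 4 long planar schemes. Section 5 bounds run lengths in SCC dimensions 3 and 4. Sections 6 and 7 prove NExpTime membership and hardness. Section 8 lists open problems.

## 2 Preliminaries

#### Vector Addition Systems with States

A VASS $V=(Q,T)$ with $d$ counters is a finite graph whose transitions have effects in $\mathbb Z^d$ of max-norm at most $M$. A *run* is a path along which all counters are nonnegative. Two runs are *equivalent* if they have the same source and target configurations. We write $\sigma$ for the binary size of an instance, and *exponential* means at most $2^{{\rm poly}(\sigma)}$. We assume $d\ge2$. When a run is given, we delete all unused states and transitions, so that $V$ is a line of strongly connected components (SCCs).

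A *linear path scheme* (LPS) is an expression $\alpha_0\beta_1^*\alpha_1\cdots\beta_L^*\alpha_L$ with paths $\alpha_j$ and cycles $\beta_j$, its *loops*. Its length counts each loop once.

The *unfolding* of a run on a set $P$ of counters is the VASS whose states are the pairs (state, values of $P$) on the run, with the transitions the run takes. Its cycles have zero effect on $P$, and its runs project to runs of $V$.

#### Geometry of a VASS

The *cycle space* is the span of the cycle effects. The *rank* of an SCC is the dimension of its cycle space, and $g_{\rm scc}$ is the largest rank.

On a subspace $\Pi$, counter $i$ defines the linear form $v\mapsto v[i]$. The counter is *fixed* if this form is zero. Two counters that are not fixed are *aligned*, *opposite* or *independent* if their forms are, respectively, positively proportional, negatively proportional or linearly independent. In the first two cases they are *parallel*.

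Consider a run in an SCC whose cycle space lies in $\Pi$. Its configurations with a given state lie in one translate of $\Pi$. Thus the state determines the fixed counters, and, given the state, parallel counters determine each other.

#### Cited Tools

**Lemma 2** (see [17, Chapters 16 and 17]). *Let $Az\ge b$ be a system in $v$ variables over $\mathbb N$, with integer entries bounded by $K$, and let $D=(v+1)(vK)^v$. The system $Ah\ge0$ has a solution $h$ of maximal support with $\|h\|\le D$. For every solution $z$ there is a solution $z_0$ with $\|z_0\|\le D$ that equals $z$ outside the support of $h$.*

**Lemma 3** ([12]). *Consider an LPS with two counters and $L\ge1$ loops, in which all $\alpha_j,\beta_j$ are single vectors of norm at most $U$. If it has a run from $0$ to $0$, it has one whose configurations have norm $O(L\,U^{15})$.*

**Lemma 4** (simultaneous unboundedness [7]). *For a VASS whose cycle space has dimension at most 4, and $G\in\mathbb N$, there is $H={\rm poly}(d,|Q|,M,G)$ with the following property. If every counter reaches $H$ somewhere on a run from $p(x)$ to state $q$, then a run of length at most $H$ leads from $p(x)$ to state $q$ with all counters at least $G$.*

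**Lemma 5** ([1]). *Over a fixed alphabet, a finite automaton with the same Parikh image as a given one-counter automaton is computable in polynomial time.*

## 3 SCC Dimension 2

In this section we prove the following theorem, which gives item 1 of Theorem 1.

**Theorem 6.** *In SCC dimension at most 2, shortest runs have exponential length.*

Throughout the section, $U\ge2$ bounds $d$, $|Q|$ and $M$. We want to flatten an SCC using a number of loops that depends only on $d$.

A *planar scheme* of size $K$ consists of $L\le K$ nonzero integer vectors $b_1,\dots,b_L$ of norm at most $U$, spanning a space $\Pi$ of dimension at most 2, and of guards $g_0,\dots,g_L\in\mathbb Z^d$ of norm at most $K$. A *solution* has multiplicities $e_j\in\mathbb N$ and positions
$$p_j=p_{j-1}+e_jb_j,\qquad p_j\ge g_j .$$
A run along an LPS with coplanar loop effects has this form. Unroll the loops used less than twice, and put one copy of each other loop before it and one after it. By convexity, only configurations on the paths $\alpha_j$ need checking. The effects of these paths go into the guards.

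**Lemma 7** (Straightening). *Suppose that the cycle space has dimension at most 1, or that $V$ is strongly connected of rank 2. For every path there is one with the same end states and effect, along an LPS of length $U^{{\rm poly}(d)}$ with at most two loops, on which each counter stays between its end values up to $U^{{\rm poly}(d)}$.*

*Proof.* Remove simple cycles, preserving the set of visited states, until a skeleton of length at most $|Q|^2$ remains. The removed cycles have $U^{O(1)}$ distinct effects. Keep one representative of each, with a multiplicity.

Linearly dependent effects satisfy an integer relation with coefficients $U^{O(1)}$. By subtracting such relations, we make all multiplicities $U^{O(1)}$ except on a linearly independent set. If this set has at most one element, we are done.

Otherwise it consists of two effects $c_1,c_2$. The lines $v[i]=0$ cut their cone into at most $d+1$ sectors. Let $\theta$ be a cycle of length at most $|Q|^2$ through all states. For each cutting ray, some combination $\mu\,{\rm eff}(\theta)+\mu_1c_1+\mu_2c_2$ with positive integer coefficients $U^{O(1)}$ is a nonzero vector on that ray. Hence each sector is spanned by the effects of two cycles of length $U^{O(1)}$ that meet the skeleton.

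Let $\Delta\le U^{O(d)}$ be the product of the determinants of these pairs, in two coordinates that parametrise the plane. Move the residues modulo $\Delta$ of the two large multiplicities into the skeleton. The remaining effect is a nonnegative integer combination of the two generators of one sector. No counter has opposite signs on these generators. ∎

**Lemma 8** (Short solutions). *Consider a solution of a planar scheme. Suppose that no nonzero vector of $\Pi$ vanishes on all the counters that are at most $K$ at both $p_0$ and $p_L$. Then some solution with the same ends has multiplicities $(KU)^{O(d)}$.*

*Proof.* The hypothesis gives $\|p_L-p_0\|\le KU^{O(1)}$. Put $D_r=(KU)^{c(r+1)}$ for a large constant $c$. Choose $r\le d$ such that no coordinate of $p_0$ lies in $(D_r,D_{r+1}]$, and let $A=\{i:p_0[i]\le D_r\}$. Call numbers of size $D_r(KU)^{O(1)}$ *moderate*. It suffices to reach $p_L$ with moderate multiplicities while respecting the guards on $A$.

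Suppose that a nontrivial nonnegative combination of nonzero forms of $A$ vanishes on the span of the loops. We may take at most three forms, with coefficients $U^{O(1)}$. One of these counters is then moderate throughout, and so is the multiplicity of every loop that changes it. Fix these multiplicities and move their effects into the guards. The span loses a dimension, so this happens at most twice.

Afterwards, the forms of $A$ are nonnegative combinations of at most two of them, $a$ and $a'$, which are a basis of the dual space. The nonzero coefficients lie between $U^{-O(1)}$ and $U^{O(1)}$. Replace the guards at position $j$ by the lower bounds $\min(p_j[a],D^*)$ and $\min(p_j[a'],D^*)$. For a sufficiently large moderate $D^*$, these imply the old guards on $A$.

We now have a scheme with two counters and moderate guards and ends. Shift it into $\mathbb N^2$, and encode guards and ends by unit steps separated by zero loops. The number of loops is moderate. The bound of Lemma 3 is linear in this number, so it yields moderate multiplicities. ∎

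**Lemma 9** (Flattening). *Consider a run in a strongly connected VASS whose cycle space lies in a plane $\Pi$. Suppose that the counters fixed on $\Pi$ are nonnegative in every state, as is the case if the run visits all states. Then there is an equivalent run along an LPS with $O(d^2)$ loops and length $U^{{\rm poly}(d)}$.*

*Proof.* Choose thresholds $H_1\ll H_2$ of size $U^{{\rm poly}(d)}$. A configuration is *interior* if all counters that are not fixed are at least $H_1$. It is a *corner* if two independent counters are at most $H_2$.

Take an infix without corners. Lemma 7 replaces the part between its first and last interior configurations. On each remaining part, every configuration has a counter below $H_1$ that is not fixed. Such counters in consecutive configurations are parallel, so all belong to one parallel class $P$. The other counters are fixed or exceed $H_2$. The unfolding of this part on $P$ has at most $|Q|dH_1$ states and a cycle space of dimension at most 1, so Lemma 7 applies to it. Thus the infix needs at most four loops.

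Now take the first corner of the run, and mark the interval up to the last configuration where the same two counters are at most $H_2$. Repeat after that interval. This marks at most $d^2$ intervals, and the rest has no corners.

We may assume that no configuration repeats, so there are only $U^{{\rm poly}(d)}$ corners. Each marked interval is therefore equivalent to a run along an LPS of length $U^{{\rm poly}(d)}$. Lemma 8 replaces it by a run of length $U^{{\rm poly}(d)}$. ∎

*Proof of Theorem 6.* Flatten every SCC. The resulting LPS has polynomially many loops and exponential length. Apply Lemma 2 to its guards and end conditions. ∎

## 4 Long Planar Schemes

We next describe a long scheme with short loops by a linear system with few variables. Throughout this section:

- $U\ge d$ exceeds a suitable absolute constant and bounds the loop effects;
- $\Lambda=(2U^2)!$;
- $K\ge\Lambda$ is the size of the scheme.

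Every quantity $U^{O(1)}$ below is then at most $K$.

**Definition 10.** A *zigzag* between opposite or independent counters $i,i'$ is a sequence of loops of a solution, called *chords*, with the following properties.

- **(Z1)** The loops between consecutive chords have multiplicity at most $K^4$. Their partial sums thus have norm at most $K^6$.
- **(Z2)** The chords lead alternately from $i$ to $i'$ and back. Here a position $p$ is *at* $i$ if $|p[i]|\le K^4$ and $p[i']\ge K^{12}/2$, and symmetrically for $i'$.
- **(Z3)** The turns between consecutive chords are alternately left and right.

**Lemma 11** (Shape). *Every solution can be replaced by one with the same ends in which all multiplicities are $K^{O(d)}$, except for $O(d^2)$ loops and the chords of $O(d^3)$ zigzags that occupy disjoint intervals.*

*Proof.* Choose the solution that minimises $e_L$, then $e_{L-1}$, and so on. Call a loop *active* if $e_j\ge K$. Position $j$ *touches* a counter $i$ that is not fixed if $p_j[i]<g_j[i]+K$. We will modify active multiplicities by $U^{O(1)}$, and such a modification is valid whenever it decreases no touched counter. By minimality, no modification that preserves the ends is valid together with its negative.

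If $\dim\Pi=1$, call every touching position a corner. If $\dim\Pi=2$, a corner is a position where two independent counters are at most $R=K^{12}$. Mark at most $d^2$ intervals as in Lemma 9. At the end we shorten them by Lemma 8, so it remains to analyse an unmarked interval. If $\dim\Pi=1$, it contains at most one active loop, and we are done.

Suppose that two opposite counters are both at most $R$ at some position. They are then at most $K^{13}$ everywhere, and the loops that change them have multiplicity $K^{O(1)}$. Fixing these multiplicities reduces to dimension at most 1. So assume that this does not happen.

*Visits.* Call a class of aligned counters a *wall*. Represent a wall $W$ by the counter $\ell_W$ whose nonnegativity on $p_0+\Pi$ implies that of the others. In an unmarked interval, a touching position touches exactly one wall $W$. There $|\ell_W|\le K^2$, and the counters of all other walls exceed $R$.

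Cut the interval into *legs* at the touching positions. A *visit* is a maximal stretch from a touch to a touch in which only one wall is touched. The legs between consecutive visits are *crossings*.

The active loops of a leg are linearly independent, since a relation among them could be both added and subtracted. Call a leg of a visit to $W$ *loose* if it has two active loops, or one active loop with $b[\ell_W]=0$. A loose leg can shift its end both ways along $W$, so a visit has at most one. In its other legs all multiplicities are at most $2K^2+K^3\le K^4$.

Consider a visit to $W$ that is neither first nor last. The arriving crossing has an active loop $b$ with $b[\ell_W]<0$. The departing crossing has an active loop $b'$ with $b'[\ell_W]>0$.

- Suppose that the arriving crossing, or a leg of the visit, has two active loops. A combination of them can replace some copies of $b'$.
- Suppose that the visit has an active loop $b''$ along $W$. Then $\gamma b'=-\alpha b+\beta b''$ with $\alpha,\gamma>0$, and again copies of $b'$ can be replaced.

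Both changes only move touching positions away from $W$, so both contradict minimality. Hence every crossing but the last has exactly one active loop, which we call a chord. Apart from the chords, at most ten multiplicities in the interval exceed $K^4$, and these loops do not lie between chords.

*Turns.* Let $b,b',b''$ be consecutive chords. Unless $b$ and $b''$ lie strictly on the same side of $b'$, there is a relation $\alpha b+\beta b'+\gamma b''=0$ with $\alpha,\gamma\ge0$ not both zero. Subtracting it shifts the first intervening visit by $-\alpha b$ and the second by $\gamma b''$. Neither moves towards its wall. Either $\gamma>0$, or $\gamma=0$ and $\beta>0$, so minimality is contradicted. This proves (Z3).

*Walls.* Let $\Omega$ be the polygon cut out of the real plane $p_0+\Pi$ by the walls, intersected with a large box. Each turn lies within $K^7$ of a point $q_t$ in the relative interior of the edge of its wall. Chords have multiplicity at least $K^{11}$, and consecutive chords have a nonzero integer determinant. So the path $q_0q_1q_2\cdots$, with its ends chosen likewise, also has alternating turns.

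Thus $q_{t-2}$ and $q_{t+1}$ lie on opposite sides of the segment $q_{t-1}q_t$. The boundary arcs ahead of successive segments are therefore nested. The even points move monotonically along the boundary, as do the odd points, and each sequence changes its edge at most $d$ times. So the chords form at most $2d+1$ zigzags. ∎

**Definition 12.** A *piece* for a segment of a run is a linear system over $\mathbb N$. Its variables include the counter vectors $x,y$ at the two ends, and the segment's own ends extend to a solution. For a piece with entries *bounded by* $K$, a solution $z$ is *realised* if a run of length at most $K(\|z\|+1)$ leads from $x$ to $y$ between the same states. The piece is *exact* if all solutions are realised. It has *range* $B$ if those with $\|z\|+1\le B$ are.

**Lemma 13.** *Consider a run along an LPS of length at most $K$ that gives a planar scheme as above. Some equivalent run splits into $O(d^3)$ segments, each having a piece with $O(d^3)$ variables bounded by $K^{O(d)}$. Each piece is exact, or has a range $B$ such that its segment also has an exact piece with $O(d)$ variables bounded by $K^{O(1)}B^{U^{O(1)}}$.*

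*Proof.* Apply Lemma 11. Multiplicities of size $K^{O(d)}$ become constants, each exceptional loop gets a variable, and we impose the guards. It remains to treat a zigzag, with chords $b_1,\dots,b_r$ and multiplicities $e_1,\dots,e_r$.

*An exact piece.* If the outer ends of chords $t$ and $t+1$ are at counter $l$, then
$$|e_tb_t[l]+e_{t+1}b_{t+1}[l]|\le K^7.$$
Take positive integers $h_t$ that satisfy these relations with right-hand side 0. For opposite counters, $h_t=\Lambda/|b_t[i]|$ works. For independent counters there is a choice with $h_t\le U^r$.

Consecutive ratios $e_t/h_t$ differ by at most $K^7$. With $\tau=\lfloor\min_te_t/h_t\rfloor$ we get
$$e_t=e_t^0+\tau h_t,\qquad 0\le e_t^0\le(rK^7+1)h_t.$$
Making $\tau$ a variable gives an exact piece. This settles the case of opposite counters. For independent counters the piece is bounded by $K^{O(1)}U^r$.

*Growth.* Let $i,i'$ be independent. A *round* runs from the start of one chord leaving $i$ to the start of the next. Let round $s$ have chords $b,b'$ and start at $a_s$, and put $u_s=a_s[i']$. By (Z1) and (Z2),
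$$|u_{s+1}-\lambda_su_s|\le K^7,\qquad \lambda_s=\frac{b[i]\,b'[i']}{b[i']\,b'[i]}.$$
By (Z3), the numbers $\lambda_s-1$ are nonzero and have one sign. Reversing time if necessary, assume they are positive. Then $u_{s+1}\ge(1+1/(2U^2))u_s$.

Treat the first and last rounds, and any incomplete rounds, as exceptional loops. Let $m$ rounds remain. Call a counter *outer* if it is neither fixed nor aligned with $i$. For $C=16U^4$, both ends $a_s$ of the remaining segment satisfy
$$C\,a_s[l]\ge a_s[i']\quad\text{for all outer }l.\tag{1}$$
Indeed, if $l$ is opposite to $i$, the next chord decreases it by at least $u_s/(2U)$. Otherwise the form of $l$ has a coefficient of absolute value at least $1/(2U^2)$ on $i'$. It is then smaller by at least $u_s/(8U^4)-K^5$ at one of $a_{s-1},a_{s+1}$. Since positions are at least $-K$, this gives (1).

*A piece with a range.* Let $w\in\Pi$ have $w[i]=0$ and $w[i']=\Lambda$. In each round, $w$ is a positive integer combination of the two chords with coefficients at most $\Lambda U$. Call this combination a *block*.

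Remove blocks from each round as long as both multiplicities stay at least $K^7$. Both end up at most $K^8$, so all partial effects of the reduced segment have norm at most $K^{10}$. Fixed counters are unaffected. Counters aligned with $i$ change only between the two chords of a round, where they are at least $K^7-K^6-K$. So all guards on counters that are not outer still hold.

The piece has end positions $X,Y$ and one more variable $\tau$. It says that:

- $Y=X+(\text{reduced effect})+\tau w$;
- started at $X$, the reduced segment meets the guards on counters that are not outer;
- $X[i']\ge K^{11}$, and (1) holds at $X$ and $Y$.

The original ends satisfy these constraints. Given any solution, insert $\tau_s$ blocks into round $s$, where $\sum_s\tau_s=\tau$ and
$$\Lambda\tau_s\le \frac{v_s}{4U^2C},\qquad v_s=X[i']+\Lambda\sum_{t<s}\tau_t.$$
Insertion decreases only outer counters. By convexity and (1), these are at least $v_s/C-2K^{10}$ at $X+\sum_{t<s}\tau_tw$. During round $s$ they are therefore at least $v_s/(2C)-3K^{10}\ge K$, so all guards hold.

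Each round can multiply $v_s$ by at least $1+1/(8U^2C)$. Hence suitable $\tau_s$ exist whenever $\tau+1\le B:=2^{m/(8U^2C)}$. The exact piece for these rounds is bounded by $K^{O(1)}U^{2m}=K^{O(1)}B^{U^{O(1)}}$. ∎

## 5 Run Lengths in SCC Dimensions 3 and 4

**Theorem 14.** *Shortest runs have doubly exponential length in SCC dimension 3. In SCC dimension 4 their length is at most a tower of exponentials of height $O(\sigma)$.*

The second statement gives item 3 of Theorem 1. From now on, $\exp$ denotes an unspecified exponential quantity. We first record two ways in which a run becomes planar.

**Lemma 15.** *Consider a run in an SCC of rank 3. In each case below there is an equivalent run along an LPS of length $\exp\cdot(m+1)$, whose loops have exponential length and effects in a plane $\Pi$.*

1. *The run uses at most $m$ transitions outside a set $T'$ whose cycles have effects in $\Pi$.*
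2. *An integer form $\varphi$ with kernel $\Pi$ is nonnegative on all cycles, and sums to at most $m$ over the simple cycles in a decomposition of the run.*

*Proof.* In case 1, cut at the transitions outside $T'$. Split each part according to the SCCs of the graph it uses, and apply Lemma 9.

In case 2, let $T'$ consist of the transitions on simple cycles with $\varphi=0$. The others are used at most $|Q|(m+1)$ times. Any cycle in $T'$ is contained, as a multiset, in a sum of cycles with $\varphi=0$. The difference is again a sum of cycles, so that cycle has $\varphi=0$. Case 1 applies. ∎

**Lemma 16.** *Consider a run that visits all states of an SCC of rank 3, on which a counter $i$ that is not fixed stays at most $H$. There is an equivalent run made of at most three parts. Each part follows an LPS of length $(\exp\cdot H)^{{\rm poly}(d)}$ that has either $O(d^2)$ loops, or coplanar loops of exponential length.*

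*Proof.* If the cycles do not have both signs on $i$, use Lemma 15(2). Otherwise let $P$ consist of the counters that are fixed or parallel to $i$, and let $\Pi$ be the kernel of $i$ in the cycle space. Call a configuration *high* if all counters parallel to $i$ exceed the error bound of Lemma 7.

Before the first and after the last high configuration, the unfolding on $P$ has exponential size. Flatten each of its SCCs.

Consider the middle part. The effects on $i$ of the cycles at a given state form a submonoid of $\mathbb Z$ with both signs, hence a group. So some path leads from the last high configuration back to the state and the $P$-values of the first. By Lemma 7 applied to the projection on $P$, we can choose it to keep $P$ nonnegative and $i$ at most $H+\exp$.

The middle part and this return path together have a strongly connected unfolding on $P$ of size $\exp\cdot H$. The counters fixed on $\Pi$ are exactly those of $P$, and they are nonnegative in all its states. Apply Lemma 9. ∎

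*Proof of Theorem 14.* We maintain a run cut into ${\rm poly}(\sigma)$ segments. A segment either has a piece or is *open*.

Initially, transitions between SCCs have exact pieces, and so do SCCs of rank at most 2, by Lemma 9. Each SCC of higher rank is an open segment. It has variables $x,y$ for its ends and $f$ for its transition counts. Its constraints are flow conservation, $y=x+{\rm eff}(f)$, and nonnegativity of the fixed counters in all its states.

Choose an exponential $U$ that bounds the effects of the exponentially long loops in Lemmas 15 and 16. Let $K\ge(2U^2)!$ bound the entries of the combined system. Initially $K$ is doubly exponential. The system always has ${\rm poly}(\sigma)$ variables. Apply Lemma 2 to the solution given by the run, obtaining $h$, $z_0$ and $D=K^{{\rm poly}(\sigma)}$.

**Case 1.** In some open segment, $h$ vanishes on a transition.

Let $T'$ be the transitions of that segment where $h>0$. The run uses the others at most $D|T|$ times. The cycles of $T'$ span a proper subspace of the cycle space. Otherwise a cycle leaving $T'$ could be cancelled by a rational combination of cycles in $T'$, and adding the result to a large multiple of $h$ would enlarge its support. If the rank is 3, replace the segment by pieces using Lemmas 15 and 13.

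**Case 2.** In some open segment, a counter that is not fixed stays below the threshold $H$ of Lemma 4 for $G=D+1+|Q|M$.

If the rank is 3, replace the segment by pieces using Lemmas 16 and 13. An LPS with $O(d^2)$ loops directly gives an exact piece.

**Case 3.** Neither case applies.

We realise each open segment by the usual pumping argument. Write $x^h,y^h,f^h$ for its part of $h$, and ignore its fixed counters. On $J=\{i:x^h[i]=0\}$, the start vector of the run agrees with $z_0$ and is at most $D$. Lemma 4 for the projection on $J$, followed by a simple return path, gives a cycle $u$ that is enabled on $J$ and increases all of $J$. Symmetrically, we get a cycle $v$ at the end that decreases all counters with $y^h[i]=0$.

Scale $h$ by a factor $K^{{\rm poly}(\sigma)}$ so that its positive entries exceed $(M+1)(|u|+|v|)$ for all open segments. Then $x^h+{\rm eff}(u)$ and $y^h-{\rm eff}(v)$ are positive. Let $\theta$ be an Euler tour with the counts $f^h$ minus those of $u$ and $v$. Let $\pi$ be a path with the counts given by $z_0+h$.

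Consider the solution $z=z_0+(t+1)h$ and the path $u^t\theta^t\pi v^t$. The part $u^t$ is enabled by the choice of $u$ and the scaling, and the same holds backwards for $v^t$. After $u^t\theta^j$ the counters are at least
$$(t-j)\bigl(x^h+{\rm eff}(u)\bigr)+j\bigl(y^h-{\rm eff}(v)\bigr)\ge t.$$
So the path is a run once $t\ge M(|\theta|+|\pi|)$. One value of $t$ serves all open segments, with $\|z\|\le K^{{\rm poly}(\sigma)}$.

If every range is at least $\|z\|+1$, all pieces are realised too. We then have a run of length $K^{{\rm poly}(\sigma)}$ and stop. Otherwise some range $B$ is smaller, and we replace that piece by the exact piece from Lemma 13.

**Counting steps.** Each open segment and each piece with a range is replaced at most once. There are therefore ${\rm poly}(\sigma)$ steps. Each raises $K$ to an exponential power, so $K$ stays doubly exponential. This proves the first statement.

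If Case 1 or 2 occurs in an SCC of rank 4, replace that SCC. In Case 1 use a line of copies of $T'$ joined by the other transitions taken. In Case 2 use the unfolding on the bounded counter. The new instance has elementary size and one SCC of rank 4 fewer, and its runs project to the old one. Restart with it. There are at most $\sigma$ restarts. ∎

## 6 Membership in NExpTime

Theorem 14 already gives the conjectured ExpSpace bound. We improve it by compressing the runs.

**Theorem 17.** *Reachability in SCC dimension 3 is in NExpTime.*

By Theorem 14 and Lemma 9, it suffices to consider a doubly exponential run through one SCC of rank 3. We give a certificate of reachability between its ends that can be checked in exponential time.

We use an exponential parameter $E$, and then a parameter $\varepsilon$ with $1/\varepsilon$ exponential and much larger than $E^{d+1}$. Quantities written $\exp$ do not depend on $E$ or $\varepsilon$.

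### 6.1 Reduction to a Strip

Let $\Psi$ consist of the counters and all combinations of two counters with integer coefficients up to a suitable $\exp$. Partition $\mathbb Z$ into $\{0\}$ and the intervals $\pm[(1+\varepsilon)^j,(1+\varepsilon)^{j+1})$. Two configurations are in the same *cell* if they have the same state and every $\psi\in\Psi$ maps them to the same interval.

For each state, exponentially many planes cut a three-dimensional space, so the run meets exponentially many cells. Repeatedly jump to the last visit of the current cell and take one more transition. It now suffices to certify a segment from $p(x)$ to $p(x+\delta)$ with $\delta\ne0$ and
$$|\psi(\delta)|\le\varepsilon|\psi(x)|\quad\text{for all }\psi\in\Psi.\tag{2}$$
Put $D=\|\delta\|$. If a counter that is not fixed stays at most $\exp$ on the segment, then unfolding and flattening give an LPS of exponential length, which is a certificate. Assume otherwise.

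Let $\mathcal C$ be the cone of cycle effects. Its facets are given by integer forms $\varphi\ge0$ with exponential coefficients. Choose sufficiently large $E_1\ll E_2$, both $\exp$, and put $D^+=\max(D,E_2)$.

**Case 1.** Every facet has $\varphi(\delta)\ge D^+/E_1$.

Lemma 4 and its reverse give cycles $u,v$ of exponential length, executable at the two ends, whose inner configurations have all counters that are not fixed above a chosen $\exp$. Put $\delta'=\delta-{\rm eff}(u)-{\rm eff}(v)$. Let $\theta$ be a short cycle through all states, and let $\gamma$ range over representatives of the simple cycle effects.

For an integer $n$ of order $D^+/\exp$, the vector $\delta'-n({\rm eff}(\theta)+\sum_\gamma{\rm eff}(\gamma))$ is still in $\mathcal C$. Express it by three cycles and round the coefficients down. The error lies in the lattice of cycle effects and has size $\exp$, so integer coefficients of size $\exp\le n$ correct it. We get
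$$\delta'=n\,{\rm eff}(\theta)+\sum_\gamma n_\gamma\,{\rm eff}(\gamma),\qquad 0\le n_\gamma\le\exp\cdot n.$$
These exponential factors depend on $E_1$ but not on $E_2$. So we can choose $u,v$ after them, and $E_2$ last.

Insert $\lfloor tn_\gamma/n\rfloor$ copies of $\gamma$ into the first $t$ of the $n$ tours of $\theta$, for each $t$. The path stays within $\exp$ of a straight segment, so it is a run. The certificate consists of $u$, $v$ and the multiplicities.

**Case 2.** Some facet has $m:=\varphi(\delta)<D^+/E_1$.

If $m\le E_2$, Lemma 15 gives an LPS of exponential length. So assume $0<m\le D/E_1$, and let $\Pi$ be the kernel of $\varphi$.

Choose $r\le d$ such that no coordinate of $x$ lies in $(E^rD,E^{r+1}D]$, and put $D'=E^rD$. Call counter $l$ *near* if $x[l]\le D'$. The other counters are safe on every path of length $\exp\cdot D'$.

By (2), near counters have $|\delta[l]|\le D/E_1$. Moreover, $\delta$ is within $m|Q|M$ of $\Pi$. Since $E_1$ is large, no two near counters are independent on $\Pi$.

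Suppose that $\psi\in\Psi$ vanishes on $\Pi$ but not on the cycle space. Then $\psi(\delta)\ne0$, so $|\psi(x)|\ge1/\varepsilon$. On every cycle at $p$ with effect $\delta$, the form $\psi$ is monotone up to $\exp$, and by (2) it keeps its sign. Consequently we may ignore near counters that vanish on $\Pi$. Likewise, of two near counters that are aligned on $\Pi$ but not on the cycle space, one is redundant.

At most two constraints remain, which we again call walls. Each is a lower bound of size $\exp$, depending on the state, on a single counter. If there are two, their counters $a,b$ are opposite on $\Pi$. We must certify a cycle with effect $\delta$ and length $\exp\cdot D'$ that respects the walls.

### 6.2 Certificates in a Strip

**One wall.** A one-counter automaton of exponential size can load an initial height and then simulate a path that respects one wall. A fixed alphabet suffices to record the height, the length, and three coordinates that determine the effect. By Lemma 5, the possible records are the Parikh image of a finite automaton of exponential size. Transition counts in that automaton certify a record. We call a certified record a *chunk*.

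If there is at most one wall, a single chunk suffices. Indeed, the exchange in the first two paragraphs of the proof of Lemma 7, applied to this automaton, gives a path of length $\exp\cdot D'$ with the prescribed height and effect.

**Two walls.** Rescale so that $a+b$ vanishes on $\Pi$, and let $w\le\exp\cdot D'$ be its initial value. By our assumption in Section 6.1, $w$ exceeds any chosen $\exp$. Either $a+b$ vanishes on all cycles, and we say that the width is *constant*, or (2) gives $w\ge m/(\varepsilon\cdot\exp)$. In both cases $a+b$ stays within $w/10$ of $w$.

A path of length at most $w/\exp$ comes close to at most one wall. So every part of length $\exp\cdot w$ is certified by exponentially many chunks. Let $z$ be a counter independent of $a$ on $\Pi$, and call the effect on $z$ the *gain*.

**Claim 18.** *There is a path of length $\exp\cdot D'$ with effect $\delta$ that respects both walls.*

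*Proof.* Take the LPS of length $\exp\cdot m$ from Lemma 15, with each loop flanked by a copy of itself. Impose only the walls and the total effect. Choose a shortest solution, and among these a lexicographically least one.

Define active loops, touches and legs as in Lemma 11, with threshold $\exp$. As there, the active loops of a leg are independent, and at most one leg can shift its end along the strip. Call that leg, the first leg and the last leg *exceptional*. In them, loops that change $a$ have multiplicity $O(w)$.

Any other leg, of length $\lambda$ in the LPS, has at most one active loop. Up to $\exp\cdot\lambda$, this loop changes $a$ by either zero or the current width. Call it a chord if the second alternative holds with error at most $w/10$. Outside chords and exceptional legs, the path has total length $\exp\cdot m$.

Two consecutive chords form a *pair* if the path between them is shorter than $w/\exp$ and has no exceptional leg. They then have opposite directions. We can remove from them a combination with zero effect on $a$, since this moves the part between them away from its wall. We can also remove copies of active loops parallel to the strip. All these removable combinations have nonzero gains of one sign, because otherwise we could shorten the solution.

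Group the chords greedily into pairs. At most $O(1)+\exp\cdot m/w$ chords stay unpaired. Apart from length $\exp\cdot(m+w)$, the path therefore consists of removable combinations. Their gains have one sign and sum to at most $D+\exp\cdot(m+w)$ in absolute value. This bounds the length. ∎

**Constant width.** The pairs (state, value of $a$) that respect the walls form a graph with $\exp\cdot w$ vertices. Among its paths with the ends, effect and length of the path in Claim 18, take one with a shortest representation as an LPS whose loops are simple cycles. Regard disjoint simple cycles in the fixed parts as loops with exponent 1.

If there were more than $O(\log(\exp\cdot w))$ loops, two different sets of loops would have the same total effect and length. Shifting exponents from one set to the other would eliminate a loop. So the LPS has exponentially many loops and length $\exp\cdot w$. Its exponents and exponentially many chunks form a certificate.

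**Varying width.** Here $w$ is much larger than $\exp\cdot m$, so consecutive chords form pairs except across exceptional legs. Apart from parts of length $\exp\cdot w$ and at most three loops parallel to the strip, the path consists of at most two segments
$$v_0\,c_1^{e_1}\,v_1\,c_2^{e_2}\cdots c_{2k}^{e_{2k}}\,v_{2k}.$$
The $c_t$ are chords. The even $v_t$ are near wall $a$, and the odd ones are near wall $b$. Let $g_t$ be the value of the wall's counter at the start of $v_t$. The *weight* $\sum_t(g_t+|v_t|+1)$ is at most $m'=\exp\cdot m$.

Changing the sign of the gain if necessary, assume that removable combinations have positive gain. Let $Z$ be the gain of the segment. If $Z\le\exp\cdot w$, the segment has length $\exp\cdot w$ and chunks suffice. So assume that $Z$ is larger.

First we reduce the number of different chords. For each state and each sign of the effect on $a$, consider the cycles at that state with effect in $\Pi$, within the length bound for loops in Lemma 15. Fix a *canonical* one with the greatest gain per unit of $|a|$. There are at most $2|Q|$ canonical cycles.

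Each two canonical cycles of opposite directions have a combination with zero effect on $a$. Let $P$ be the product of the positive gains of these combinations. It is exponential, because it has polynomially many factors.

In each chord, keep $\exp$ copies at each end and exchange the rest for the canonical cycle, in multiples that change the gain by a multiple of $P$. The gain does not decrease. We may now assume that all $c_t$ are canonical, that each $v_t$ includes a copy of the adjacent chords, and that the gain $Z'$ satisfies
$$Z'\ge Z,\qquad Z'\equiv Z\pmod P.\tag{3}$$
The weight bound keeps the form $m'=\exp\cdot m$. Fix $v_0$ and $v_{2k}$, certified by chunks.

Conversely, take any sequence of heights $g_t$, canonical chords, and paths $v_t$ that respect their own wall, of weight at most $m'$. It determines the exponents through
$$e_t\,|c_t[a]|=w_t-g_t-(\text{final height of }v_{t-1}),$$
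where $w_t$ is the current value of $a+b$. If these exponents are integers, the resulting path respects both walls.

Such sequences are described by a finite automaton of exponential size. It links the automata from Lemma 5 by transitions labelled with canonical chords. It allows $c_{2t-1},c_{2t}$ only if their combination has positive gain. By storing residues modulo an exponential number, it checks integrality and computes the gain modulo $P$.

Each transition of this automaton adds constants to the weight and the width. It adds $\alpha w'+\beta$ to the gain, where $w'$ is the current width. The coefficients are exponentially bounded rationals with a common exponential denominator. Define the *type* of a simple cycle of the automaton to be its base state, its weight, its change of width and its affine gain function. There are exponentially many types.

In a path $A\,c^iB\,c^jC$, the gain is an affine function of $i$ when $i+j$ is fixed. So all copies of $c$ can be moved to one of the two places without decreasing the gain. The end state, weight and final width are preserved. Cycles of the same type are interchangeable. Hence a shortest LPS representation of a suitable path satisfying (3) contains each type at most once, counting loops and disjoint simple cycles of its fixed parts. It has exponential length, and it is our certificate.

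The verifier computes its weight, final width and gain, and checks (3). This is sound. From each pair $c_{2t-1},c_{2t}$ we can remove combinations of gain exactly $P$, until an exponent or the distance of $v_{2t-1}$ from wall $a$ runs out. After all removals, the length and hence the gain are at most $\exp\cdot m'<Z$. Some intermediate path has gain exactly $Z$ and length $\exp\cdot(Z+m')\le\exp\cdot D'$. Since $a,b,z$ determine the effect, it has the required ends. This proves Theorem 17. ∎

## 7 NExpTime-Hardness in SCC Dimension 3

**Theorem 19.** *Reachability in unary VASS of SCC dimension 3 is NExpTime-hard.*

We express satisfiability of a conjunction of constraints over $\mathbb N$ by reachability from $0$ to $0$. For each variable, an initial self-loop guesses its value and writes it to all counters that need a copy. A linear equation has one counter for each side, and a self-loop empties the two together. Every other constraint is a gadget of rank at most 3 on fresh counters, whose output is compared with a variable in the same way. All these parts are in separate SCCs.

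#### Exact Multiplication

The following gadget starts with $\mathtt n=n$ and $\mathtt u=x$, and is followed by a self-loop that empties $\mathtt u$. Since $\mathtt n$ must end at zero, it expresses $y\le nx$.

```
loop:  n -= 1
       loop: u -= 1; t += 1; y += 1
       loop: t -= 1; u += 1
```

Suppose that variables $A,X,Y$ are known to satisfy $Y=AX$. The constraints
$$x+x'=X,\quad y+y'=Y,\quad y\le Ax,\quad y'\le Ax'$$
force $y=Ax$, and are satisfiable whenever $x\le X$.

Three such multiplications produce $A'=A^2$ and a pair with $Y'=A'X'$. Starting from $A\in\{2,5\}$, we thus obtain multiplication by $2^{2^j}$ and $5^{2^j}$ with $O(j)$ constraints. Each level's $X$ can be chosen large enough for all its uses.

#### Checking Digits

Let $N$ be a power of two. Encode $S\subseteq[0,N)$ by
$$\langle S\rangle=\sum_{j\in S}2^j5^{N-1-j}.$$

**Lemma 20.** *The property of being a code is expressible with $O(\log N)$ constraints.*

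*Proof.* For $c\in\{2,3\}$, let $Z_c(x,y)$ be the gadget below, started with $\mathtt n=N$ and $\mathtt v=x$. Its output is $y=\mathtt v$, and $\mathtt n,\mathtt t$ must end at zero.

```
loop:  n -= 1; choose δ in {0,1}; v -= δ
       loop: v -= 2; t += 1
       loop: t -= 1; v += 5
       v += c·δ
```

We claim that $k$ is a code if and only if the following constraints are satisfiable:
$$Z_2(x,y),\quad Z_3(x',y'),\quad x+x'=2^N,\quad y+y'=5^N,\quad k=5^Nx-2^Ny.$$

Let $V_j$ be the value of $\mathtt v+5\mathtt t$ after $j$ rounds of $Z_2$. If the first inner loop then runs $a$ times, put $\ell_j=V_j-\delta_j-2a\ge0$. Use primes for $Z_3$. Then
$$2V_{j+1}=5V_j-\delta_j-3\ell_j,\qquad 2V'_{j+1}=5V'_j+\delta'_j-3\ell'_j.$$
The integers $\Delta_j=2^{N-j}5^j-V_j-V'_j$ satisfy $\Delta_0=\Delta_N=0$ and
$$2\Delta_{j+1}=5\Delta_j+\delta_j-\delta'_j+3(\ell_j+\ell'_j).$$
So $\Delta_j=0$ implies $\Delta_{j+1}\ge0$, and $\Delta_j\ge1$ implies $\Delta_{j+1}\ge2$. Thus all $\Delta_j$ vanish, which forces $\ell_j=\ell'_j=0$. Solving $2V_{j+1}=5V_j-\delta_j$ gives $k=\langle\{j:\delta_j=1\}\rangle$.

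Conversely, given $S$, choose $x\in[0,2^N)$ with $5^Nx\equiv\langle S\rangle\pmod{2^N}$. Define $V_j$ by the last recurrence, with $V_0=x$ and $\delta$ the indicator of $S$. Both $V_0$ and $V_N$ are integers. The denominator of each $V_j$ is therefore both a power of 2 and a power of 5, so $V_j$ is an integer. Hence $V_j\equiv\delta_j\pmod2$, and $V_j\ge0$ by induction. Together with $V'_j=2^{N-j}5^j-V_j$, these values give runs of both gadgets. ∎

*Proof of Theorem 19.* We reduce from the following NExpTime-hard problem [11]. Given Wang tiles and $n$ in unary, can the square of side $s=2^n$ be tiled with a white boundary? Number its cells row by row from $0$ to $N-1$, where $N=s^2$.

If $\sum_jc_j(2/5)^j=0$ with integers $|c_j|\le4$, then all $c_j$ vanish, because the last nonzero coefficient would be divisible by 5. Hence, for codes:

- $\langle S\rangle+\langle S'\rangle=\langle S''\rangle$ says that $S''$ is the disjoint union of $S$ and $S'$, which also lets us express inclusion;
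- $5^t\langle S'\rangle=2^t\langle S\rangle$ says that $S'=S+t$, for $t\in\{1,s\}$;
- $3\langle S\rangle=5^N-2^N$ defines the set of all cells;
- $5(5^s-2^s)\langle S\rangle=5^s(5^N-2^N)$ defines the first column.

Introduce one code per tile, and require these sets to partition the cells. Disjoint unions give the sets ${\rm Left}_c$, ${\rm Right}_c$, ${\rm Top}_c$ and ${\rm Bottom}_c$ of cells with colour $c$ on the respective side. Require the first column to lie in ${\rm Left}_{\rm white}$, and for every other colour require
$${\rm Left}_c={\rm Right}_c+1,\qquad {\rm Top}_c={\rm Bottom}_c+s.$$
These conditions hold exactly for tilings with a white boundary. There are polynomially many constraints, and all updates are bounded by a constant. ∎

## 8 Future Research

The exact complexity remains open here for SCC dimension at least 5. Our hardness proof uses many independent three-dimensional spaces, so it does not apply when the cycles of all components span one such space. In that case, geometric dimension 3, Theorem 17 gives NExpTime, while the results for three counters [4, 18] suggest a better bound.

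**Conjecture 21.** *Reachability in geometric dimension 3 is in PSpace, with the number of counters part of the input.*
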